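\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\JJ}{\mathbb{J}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{Extraordinary optical transmission through perfectly conducting plates with holes of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove extraordinary optical transmission for the three-dimensional Maxwell equations. The structure is a perfectly conducting plate with a doubly periodic array of holes. For zero thickness, holes of any size and shape, and any direction of incidence, there is a frequency below the first Rayleigh cut-off at which either a plane wave passes with no reflection at all or a bound state in the continuum exists. If there is no such bound state and the holes carry no propagating mode, total transmission persists for small positive thickness. With one small hole of size $\eps$ per period, total transmission always occurs for zero thickness, at a distance of order $\eps^6$ from the cut-off. For almost every direction of incidence we obtain the whole transmission curve, whose peaks have width of order $\eps^9$. Under a nondegeneracy condition, which holds for circular holes, total transmission is lost at an explicit critical thickness of order $\eps|\ln\eps|$.
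\end{abstract}

\section{Introduction}
Extraordinary optical transmission is the passage of a large fraction of the incident light through a metal film whose holes are too narrow to guide it. By Bethe's theory \cite{bethe}, an array of holes of size $\eps$ should transmit a fraction $O(\eps^6)$ of the power. Ebbesen et al.\ \cite{ebbesen} observed instead strong peaks, at frequencies slightly below those where a new diffraction order begins to propagate. The effect is not tied to the optical properties of real metals, and it is predicted in its most extreme form for perfect conductors. We refer to the reviews \cite{abajo07,vidal}.

The mathematical study of transmission anomalies has followed two lines. The first treats openings that are themselves resonators, such as slits \cite{bouchitte,lsz,lz18,lz19}, acoustic channels \cite{chesnel} and annular gaps \cite{llz}. The second starts from a bound state in the continuum (BIC) and perturbs it into a Fano resonance \cite{ammari,lsz,luzhou,shipmantu}. Neither covers the hole arrays of \cite{ebbesen}. A small simply connected hole in a conductor has no propagating mode and no resonance at the working frequency, and there is no bound state to start from. The phenomenon also depends on the vector nature of the field. To our knowledge, total transmission through such holes has not been proved before.

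In this paper we prove it for the full Maxwell system. The basic existence theorem requires neither small holes nor any symmetry of the holes or the lattice. For small holes we then determine the position and shape of the peaks, and the largest thickness for which they reach full height.

\subsection{Problem setup}
Write $x=(y,x_3)$ with $y\in\R^2$. Let $\Lambda\subset\R^2$ be a lattice with cell area $|Y|$ and reciprocal lattice $\Lambda^*$. The apertures in one period form a nonempty set $A$, which is a finite union of bounded simply connected Lipschitz domains. The closures of these domains and of all their $\Lambda$-translates are pairwise disjoint. The conductor is
\[
\Sigma=\big(\R^2\setminus(A+\Lambda)\big)\times[-h,0],\qquad h\ge0 .
\]
When $h=0$ we call it a \emph{screen}. The electric field is locally in $H(\curl)$ and satisfies
\begin{equation}\label{maxwell}
\curl\curl E=k^2E\quad\text{in }\R^3\setminus\Sigma,\qquad \mathbf n\times E=0\quad\text{on }\partial\Sigma .
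\end{equation}

Fix a direction of incidence $(s,-c)$, where $s\in\R^2$, $|s|<1$ and $c=\sqrt{1-|s|^2}$. The field is quasi-periodic with Bloch wave vector $\kappa=ks$. Apart from the incident plane wave, it is a Rayleigh series above and below the plate, with terms proportional to $e^{i\xi_m\cdot y-\gamma_m|x_3|}$. Here
\[
\xi_m=\kappa+m\quad(m\in\Lambda^*),\qquad \gamma_0=-ikc,\qquad \gamma_m=\sqrt{|\xi_m|^2-k^2}\quad(m\ne0).
\]
For $m\neq0$, $\gamma_m^2$ is a concave polynomial in $k$ that is positive at $k=0$. The first \emph{Rayleigh cut-off} $k_R$ is the least positive zero of any of these polynomials. We always take $k<k_R$, so that only the order $0$ propagates. The \emph{grazing orders} and their directions are
\[
G=\{m\ne0:\ |k_Rs+m|=k_R\},\qquad \e_m=(k_Rs+m)/k_R\quad(m\in G).
\]
The set $G$ is finite, and it has one element for almost every $s$. For $m\in G$,
\begin{equation}\label{wm}
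\gamma_m^2=w_m^2(k_R-k)+O\big((k_R-k)^2\big),\qquad w_m=\sqrt{2k_R(1-s\cdot\e_m)} .
\end{equation}

Let $Z=(cI+c^{-1}ss^T)^{1/2}$. A propagating wave with tangential field $E_te^{i\kappa\cdot y}$ on a face of the plate is given the amplitude $u=(k|Y|)^{1/2}ZE_t\in\mathbb C^2$, so that $|u|^2$ is proportional to its power. An incident amplitude $u$ produces reflected and transmitted amplitudes $ru$ and $tu$. The $2\times2$ matrices $r$ and $t$ satisfy $|ru|^2+|tu|^2=|u|^2$.

We say that there is \emph{total transmission} at $k$ if $ru=0$ for some $u\ne0$, that is, if $\|t\|=1$. A \emph{BIC} at $k$ is a nonzero $\kappa$-quasi-periodic solution of \eqref{maxwell} whose Rayleigh series contain only evanescent orders.

\subsection{Slit resonances and the dipole model for holes}
For a slab of unit thickness with slits of width $\eps$, the resonances lie near the Fabry--P\'erot wavenumbers $j\pi$, and the broadest have width of order $\eps$ \cite{lz18}. Lin and Zhang \cite{lz19} showed that two strongly coupled slits per period produce a second, much narrower family, and attributed Fano line shapes to the interference of the two. They reduce the problem to integral equations on the apertures and split these by parity across the slab. We use the same two steps.

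For holes, the available theory rests on approximate models. Mart\'in-Moreno et al.\ \cite{moreno} explained the peaks by surface waves on the two faces, coupled by tunnelling through the holes, and found that two peaks merge and decay as the film thickens. Garc\'ia de Abajo, G\'omez-Medina and S\'aenz \cite{abajo05} replaced each hole by dipoles and predicted full transmission for arbitrarily small holes. Medina, Mesa and Marqu\'es \cite{medina} argued from an equivalent circuit that a resonance must occur, because the capacitance of a grazing order diverges at $k_R$.

This divergence is our starting point, but it does not suffice. The aperture field has an infinite-dimensional curl-free part, which can cancel the contribution of a grazing order at a finite cost. A resonance occurs only if that cost is large enough. We show that it always is, by means of the identity \eqref{lorenz} below. Our test fields are scalar multiples of a constant vector, as in Rohleder's comparison of Maxwell and Dirichlet eigenvalues \cite{rohleder}. For scalar equations, variational proofs of the existence of surface waves go back to \cite{bonnet,linton}.

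\subsection{Total transmission through holes}
There are three main results.
\begin{enumerate}
\item \emph{Holes of any size} (Theorem \ref{thm:all}). For every $A$ and every $s$, the screen has total transmission or a BIC at some $k\in(0,k_R)$. If it has no BIC in this range and the holes carry no propagating mode, then every sufficiently thin plate has total transmission.
\item \emph{Small holes} (Theorem \ref{thm:small}). Let $A=\eps D$ be a single hole and $h=2\eps\ell$. For small $\eps$ there is total transmission at a wavenumber $k_R-\eps^6(\tau^2+O(\eps))$, where $\tau>0$ is an eigenvalue of an explicit matrix. This holds for every direction if $\ell$ is small, for every $\ell$ at normal incidence, and for all $\ell$ outside a discrete set if there is one grazing order.
\item \emph{Line shape and critical thickness} (Theorems \ref{thm:line} and \ref{thm:crit}). With one grazing order, $t$ is a difference of two resonant terms of width $\eps^9$, up to an error that is uniform in $k$ and in the thickness. If the lowest waveguide mode of the hole is excited, total transmission disappears at
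\[
h=\frac{\eps}{\sqrt{\nu_1}}\Big(3\ln\frac1\eps+\ln\delta_0+o(1)\Big).
\]
Here $\nu_1$ is the first positive Neumann eigenvalue of $D$, and $\delta_0$ is explicit.
\end{enumerate}

Section \ref{sec:bie} contains the equations on the apertures and their expansion for small holes. The first two results are proved in Section \ref{sec:res} and the third in Section \ref{sec:anomaly}. A lattice sum is estimated in the appendix.

\section{Boundary-integral formulation and asymptotic analysis}\label{sec:bie}
\subsection{Equations on the apertures}
Write $\hat g(\xi)=\int g(y)e^{-i\xi\cdot y}\,dy$ and $a\wedge b=a_1b_2-a_2b_1$. For a planar field, $\curl f=\nabla\wedge f$. Let
\begin{align*}
U&=\{\rho\in H^{-1/2}(\R^2):\ \operatorname{supp}\rho\subset\bar A,\ \rho\text{ has integral zero on each component of }\bar A\},\\
V&=\{\psi\in H^{1/2}(\R^2):\ \operatorname{supp}\psi\subset\bar A\}.
\end{align*}
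We use standard facts on Sobolev spaces and tangential traces for Lipschitz domains \cite{buffa,mclean}. For $\rho\in U$, let $\omega\in H^1(A)$ solve $\int_A\nabla\omega\cdot\nabla\phi=\langle\rho,\phi\rangle$ for all $\phi\in H^1(A)$. Put $K\rho=(\partial_2\omega,-\partial_1\omega)$, extended by zero. Then $\curl K\rho=\rho$ in $\R^2$, and $K:U\to L^2$ is compact.

The tangential trace of $E$ on $x_3=0$ is the quasi-periodic extension of a field $f\in H^{-1/2}(\R^2)^2$ with support in $\bar A$ and $\curl f\in H^{-1/2}$. Put $\rho=\curl f\in U$. The field $f-K\rho$ is a gradient. Its potential is constant on the connected set $\R^2\setminus\bar A$, and we take this constant to be zero. Hence, uniquely,
\begin{equation}\label{hodge}
f=K\rho+k^{-1}\nabla\psi,\qquad(\rho,\psi)\in U\times V .
\end{equation}
We identify $f$ with $(\rho,\psi)$, and Hermitian forms on $U\times V$ with self-adjoint operators.

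\begin{lem}\label{lem:norm}
Let $F\subset\Lambda^*$ be finite and $p=\pm\frac12$. For $g\in H^p(\R^2)$ supported in $\bar A$, the sum $\sum_{m\notin F}(1+|m|)^{2p}|\hat g(\kappa+m)|^2$ is equivalent to $\|g\|_{H^p}^2$, uniformly for bounded $\kappa$.
\end{lem}
\begin{proof}
For $F=\emptyset$ this compares Sobolev norms on the plane and on the torus. Removing $F$ is a change of finite rank, so it suffices to show that the sum vanishes only for $g=0$. If it vanishes, the quasi-periodic extension of $g$ is a finite exponential sum that is zero on an open set, so $g=0$. The form is norm continuous in $\kappa$, which gives the uniformity.
\end{proof}

Above the plate, the field with trace $f$ has the evanescent terms
\[
|Y|^{-1}\big(\hat f(\xi_m),\ i\gamma_m^{-1}\xi_m\cdot\hat f(\xi_m)\big)e^{i\xi_m\cdot y-\gamma_mx_3},\qquad m\ne0 .
\]
Their contribution to $\int|\curl E|^2-k^2|E|^2$ over one period is
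\begin{align}
B_k(f)&=\frac1{|Y|}\sum_{m\ne0}\frac{|\xi_m\wedge\hat f(\xi_m)|^2-k^2|\hat f(\xi_m)|^2}{\gamma_m}\label{B}\\
&=\frac1{|Y|}\sum_{m\ne0}\frac{|\hat\rho(\xi_m)|^2-|k\widehat{K\rho}(\xi_m)+i\xi_m\hat\psi(\xi_m)|^2}{\gamma_m}.\nonumber
\end{align}
For $m=0$ the term in \eqref{B} equals $-i|Jf|^2$, where
\[
Jf=(k/|Y|)^{1/2}Z\hat f(\kappa)=(k/|Y|)^{1/2}Z\big(\widehat{K\rho}(\kappa)+is\hat\psi(\kappa)\big).
\]
Thus $Jf$ is the sum of the incoming and outgoing amplitudes. As operators on $U\times V$, $B_k$ and $J$ are norm continuous in $k\in[0,k_R)$.

Let $\nu_j$ be the positive Neumann eigenvalues of $-\Delta$ on $A$, and $\lambda_j$ the Dirichlet eigenvalues, both in increasing order. One has $\nu_1<\lambda_1$ \cite{filonov}. Let $\rho_j$ and $\psi_j$ be the coefficients of $\rho$ and $\psi$ in the respective orthonormal eigenfunctions. Then $\|K\rho\|_{L^2}^2=\sum\nu_j^{-1}|\rho_j|^2$. By interpolation, $\sum\nu_j^{-1/2}|\rho_j|^2$ and $\sum\lambda_j^{1/2}|\psi_j|^2$ are equivalent to the squared norms of $U$ and $V$.

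When $h>0$ we assume $k^2<\nu_1$, so that the holes carry no propagating mode. We split the field into parts whose tangential components are even ($+$) or odd ($-$) about the plane $x_3=-h/2$. In the holes, $K\rho$ excites the TE modes and $\nabla\psi$ the TM modes, with decay rates $\mu_j=\sqrt{\nu_j-k^2}$ and $\mu_j'=\sqrt{\lambda_j-k^2}$. Separation of variables gives the contribution of $A\times(-h/2,0)$ as
\begin{equation}\label{H}
H^\pm(f)=\sum_j\frac{\mu_j}{\nu_j}\,\theta^\pm\Big(\frac{h\mu_j}2\Big)|\rho_j|^2-\sum_j\frac{\lambda_j}{\mu_j'}\,\theta^\pm\Big(\frac{h\mu_j'}2\Big)|\psi_j|^2,
\end{equation}
where $\theta^+=\tanh$ and $\theta^-=\coth$. Put $B^\pm=B_k+H^\pm$. By Green's formula, the problem of parity $\pm$ with incoming amplitude $u$ is equivalent to
\begin{equation}\label{bie}
(B^\pm-iJ^*J)f=-2iJ^*u,
\end{equation}
and its outgoing amplitude is $R^\pm u=Jf-u$. For $h=0$ we have $H^+=0$, while the odd problem has $f=0$ and $R^-=-I$.

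Let $k_1<k_R$. By Lemma \ref{lem:norm}, for $0\le k\le k_1$,
\begin{equation}\label{garding}
\operatorname{Re}B_k\big((\rho,\psi),(\rho,-\psi)\big)=B_k(\rho,0)-B_k(0,\psi)\ge c_0\|(\rho,\psi)\|^2-C\|K\rho\|^2_{L^2},
\end{equation}
and $H^\pm$ adds a nonnegative quantity to the left side. So $B^\pm-iJ^*J$ is Fredholm of index zero. Its kernel and that of its adjoint both equal $\{f:B^\pm f=0,\ Jf=0\}$, and the nonzero elements of this space are the traces of BICs. Hence \eqref{bie} is solvable and $Jf$ is unique.

Put $P^\pm=(I-R^\pm)/2$. Then
\begin{equation}\label{rt}
r=\tfrac12(R^++R^-)=I-P^+-P^-,\qquad t=\tfrac12(R^+-R^-)=P^--P^+ .
\end{equation}
If $B^\pm$ is invertible, \eqref{bie} gives
\begin{equation}\label{PX}
P^\pm=(I-iX^\pm)^{-1},\qquad X^\pm=J(B^\pm)^{-1}J^* .
\end{equation}
The matrices $X^\pm$ are Hermitian. For $h=0$ we set $X^-=0$.

\subsection{Asymptotic expansions for small holes}\label{sec:scaling}
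In this subsection $A=\eps D$ and $h=2\eps\ell$, where $D$ is one bounded simply connected Lipschitz domain. The symbols $U,V,K,\nu_j,\lambda_j$ now refer to $D$, and we write
\[
f(y)=\big(K\rho+(\eps k)^{-1}\nabla\psi\big)(y/\eps).
\]
Estimates are uniform in $k\in(0,k_R)$, and in $\ell\in\{0\}\cup[\ell_0,\infty)$ for any fixed $\ell_0>0$. The sign $-$ is omitted when $\ell=0$.

Define the coercive forms
\begin{align*}
b_U^\pm(\rho)&=\frac1{4\pi^2}\int\frac{|\hat\rho|^2}{|\xi|}\,d\xi+\sum_j\nu_j^{-1/2}\theta^\pm(\ell\sqrt{\nu_j})|\rho_j|^2,\\
b_V^\pm(\psi)&=\frac1{4\pi^2}\int|\xi||\hat\psi|^2\,d\xi+\sum_j\lambda_j^{1/2}\theta^\pm(\ell\sqrt{\lambda_j})|\psi_j|^2 .
\end{align*}
The magnetic polarizability $\alpha^\pm$ is a real positive definite $2\times2$ matrix, and the electric polarizability $\beta^\pm$ is a positive number. They are defined by
\[
p\cdot(\alpha^\pm)^{-1}p=\min\Big\{b_U^\pm(\rho):\int K\rho=p\Big\}\quad(p\in\R^2),\qquad
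\frac1{\beta^\pm}=\min\Big\{b_V^\pm(\psi):\int\psi=1\Big\}.
\]
The superscript $\infty$ refers to $\ell=\infty$, where $\theta^\pm$ is replaced by $1$. Comparisons between static polarizabilities are a classical subject \cite{payne}. We need the following one.

\begin{lem}\label{lem:pol}
There is $c_0>0$ such that $\alpha^+\ge(\beta^++c_0)I$ for all $\ell\in[0,\infty]$, and $\alpha^-\ge(\beta^-+c_0)I$ for $\ell\ge\ell_0$.
\end{lem}
\begin{proof}
We drop the signs. Let $\varphi$ be the real minimizer defining $\beta$, let $\e$ be a real unit vector, and put $\rho=\curl(\varphi\e)\in U$. Since $K\rho-\varphi\e$ is a compactly supported gradient, $\int K\rho=\e$.

Suppose $0<\ell<\infty$, and consider two harmonic functions in $D\times(-\ell,0)$. The first, $\Phi$, equals $\varphi$ on the top and vanishes on the wall. The second, $\Psi$, has normal derivative $\rho$ on the top and $0$ on the wall. On the bottom we impose $\partial_3\Phi=\Psi=0$ for the sign $+$, and $\Phi=\partial_3\Psi=0$ for the sign $-$. Then $\|\nabla\Phi\|^2$ and $\|\nabla\Psi\|^2$ are the series in $b_V(\varphi)$ and $b_U(\rho)$. Integration by parts gives
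\[
\|\nabla\Psi\|^2=\langle\rho,\Psi|_{x_3=0}\rangle=\int\curl(\Phi\e)\cdot\nabla\Psi\le\|\nabla\Phi\|\,\|\nabla\Psi\| .
\]
So the series in $b_U(\rho)$ is at most that in $b_V(\varphi)$. For $\ell=0$ both vanish. Since $|\hat\rho|^2=(|\xi|^2-(\xi\cdot\e)^2)|\hat\varphi|^2$, it follows that
\[
\e\cdot\alpha^{-1}\e\le b_U(\rho)\le\frac1\beta-\frac1{4\pi^2}\int\frac{(\xi\cdot\e)^2}{|\xi|}|\hat\varphi|^2\,d\xi .
\]
In the stated ranges of $\ell$, the forms $b_U$ and $b_V$ are uniformly equivalent to the squared norms. Hence $\beta$ is bounded above and below, and $\varphi$ is bounded in $V$. As $\hat\varphi(0)=1$, we have $|\hat\varphi|\ge\frac12$ on a fixed disc, so the last integral is bounded below. The case $\ell=\infty$ follows by passing to the limit.
\end{proof}

We now separate the terms of $B_k$ that are singular at $k_R$. Let $\Gamma=\operatorname{diag}(\gamma_m)_{m\in G}$, and define $T=(T_m)_{m\in G}$ and $\JJ$ by
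\begin{align*}
T_mf&=|Y|^{-1/2}\Big(k\,\frac{\xi_m}{|\xi_m|}\cdot\widehat{K\rho}(\eps\xi_m)+i|\xi_m|\hat\psi(\eps\xi_m)\Big),\\
\JJ f&=(k/|Y|)^{1/2}Z\big(\widehat{K\rho}(\eps\kappa)+is\hat\psi(\eps\kappa)\big).
\end{align*}

\begin{lem}\label{lem:exp}
We have $J=\eps^2\JJ$ and
\begin{equation}\label{exp}
\eps^{-1}B^\pm=\BB^\pm-\eps^3T^*\Gamma^{-1}T,\qquad \BB^\pm=b_U^\pm\oplus(-b_V^\pm)+O(\eps)
\end{equation}
in operator norm. If $G=\{m\}$, then near $k_R$ the operators $\BB^\pm$, $T$ and $\JJ$ are Lipschitz functions of $\gamma_m$, uniformly in $\eps$ and $\ell$.
\end{lem}
\begin{proof}
We have $\hat f(\xi)=\eps^2\big(\widehat{K\rho}(\eps\xi)+ik^{-1}\xi\hat\psi(\eps\xi)\big)$, which gives the formula for $J$. The orders outside $G\cup\{0\}$ contribute $L_\eps(\rho)-L_\eps(\eps kK\rho+\nabla\psi)$ to $\eps^{-1}B_k$, where
\begin{equation}\label{L}
L_\eps(g)=\frac\eps{|Y|}\sum_{m\notin G\cup\{0\}}\frac{|\hat g(\eps\xi_m)|^2}{\gamma_m}=\frac1{4\pi^2}\int\frac{|\hat g|^2}{|\xi|}\,d\xi+O(\eps)\|g\|^2_{H^{-1/2}} .
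\end{equation}
The second equality and the bound $\partial_kL_\eps=O(\eps)$ are proved in the appendix. An order $m\in G$ contributes
\[
\frac{\eps^3\gamma_m}{|Y|}\Big|\frac{\xi_m}{|\xi_m|}\wedge\widehat{K\rho}(\eps\xi_m)\Big|^2-\frac{\eps^3}{\gamma_m}|T_mf|^2 ,
\]
and we include the first term in $\BB^\pm$.

The form $\eps^{-1}H^\pm$ is \eqref{H} with $h/2$ replaced by $\ell$ and $k$ by $\eps k$. It differs by $O(\eps^2)$ from the series in $b_U^\pm\oplus(-b_V^\pm)$, and its $k$-derivative is $O(\eps^2)$. This proves \eqref{exp}. The last claim follows because, by \eqref{wm}, $k$ is a smooth function of $\gamma_m^2$ near $k_R$.
\end{proof}

For small $\eps$ the operator $\BB^\pm$ has a uniformly bounded inverse. The matrices
\[
M_{00}^\pm=\JJ(\BB^\pm)^{-1}\JJ^*,\qquad M_{01}^\pm=\JJ(\BB^\pm)^{-1}T^*,\qquad M_{11}^\pm=T(\BB^\pm)^{-1}T^*
\]
are therefore bounded. Up to errors $O(\eps+k_R-k)$, the entries of $M_{11}^\pm$ and the columns of $M_{01}^\pm$ are
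\begin{equation}\label{M}
(M_{11}^\pm)_{mm'}=\frac{k_R^2}{|Y|}\big(\e_m\cdot\alpha^\pm\e_{m'}-\beta^\pm\big),\qquad
(M_{01}^\pm)_m=\frac{k_R^{3/2}}{|Y|}Z\big(\alpha^\pm\e_m-\beta^\pm s\big).
\end{equation}
By \eqref{exp}, $B^\pm$ is invertible exactly when $\eps^{-3}\Gamma-M_{11}^\pm$ is, and then
\begin{equation}\label{X}
X^\pm=\eps^3\Big(M_{00}^\pm+M_{01}^\pm\big(\eps^{-3}\Gamma-M_{11}^\pm\big)^{-1}(M_{01}^\pm)^*\Big).
\end{equation}

\section{The resonances for the scattering problem}\label{sec:res}
\subsection{The condition for total transmission}
\begin{lem}\label{lem:cond}
Suppose that $B^-$ is invertible or $h=0$. If
\[
(B^++J^*X^-J)f=0\qquad\text{and}\qquad Jf\ne0,
\]
then there is total transmission. For $h>0$ the same holds with the signs exchanged.
\end{lem}
\begin{proof}
Put $u=\frac12(I-iX^-)Jf$, which is nonzero. Then $f$ solves the even problem \eqref{bie}, so $R^+u=Jf-u$. By \eqref{PX}, $R^-u=u-2P^-u=u-Jf$. Hence $ru=0$.
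\end{proof}

\subsection{Holes of arbitrary size}
We return to a general set $A$. For $0\le k<k_R$, the form $B_k$ is negative definite on $V$ by Lemma \ref{lem:norm}. Its Schur complement
\[
S_k(\rho)=\max_{\psi\in V}B_k(\rho,\psi)
\]
is a form on $U$ that is norm continuous in $k$. It equals the coercive form $|Y|^{-1}\sum_{m\ne0}\gamma_m^{-1}|\hat\rho(\xi_m)|^2$ minus a nonnegative form bounded by $Ck^2\|K\rho\|_{L^2}^2$. So $S_k$ is Fredholm and $S_0$ is positive definite. The main step is that positivity is always lost before the cut-off.

\begin{lem}\label{lem:key}
There are $k_1\in(0,k_R)$ and $\rho_*\in U$ such that $S_{k_1}(\rho_*)<0$.
\end{lem}
\begin{proof}
Fix $m_0\in G$ and put $\e=\e_{m_0}$. For $\varphi,\psi\in V$, the field $f=\varphi\e+k^{-1}\nabla\psi$ is an admissible trace. Expanding the squares gives
\[
|\xi\wedge\hat f|^2-k^2|\hat f|^2=(|\xi|^2-k^2)\big(|\hat\varphi|^2-|\hat\psi|^2\big)-\big|(\xi\cdot\e)\hat\varphi+ik\hat\psi\big|^2 .
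\]
With $q_k(\varphi)=|Y|^{-1}\sum_{m\ne0}\gamma_m|\hat\varphi(\xi_m)|^2$, this yields
\begin{equation}\label{lorenz}
B_k(f)=q_k(\varphi)-q_k(\psi)-\frac1{|Y|}\sum_{m\ne0}\frac{|(\xi_m\cdot\e)\hat\varphi(\xi_m)+ik\hat\psi(\xi_m)|^2}{\gamma_m}.
\end{equation}
By Lemma \ref{lem:norm} with $F=G\cup\{0\}$, the form $q_k$ is uniformly coercive on $V$ for $0\le k\le k_R$, including the endpoint $k_R$. Let $\varphi$ be the unique minimizer of $q_{k_R}$ subject to $\hat\varphi(k_R\e)=1$, and put $\rho_*=\curl(\varphi\e)$. By \eqref{hodge}, $S_k(\rho_*)$ is the maximum of \eqref{lorenz} over $\psi$.

Suppose that $S_k(\rho_*)\ge0$ along a sequence $k\uparrow k_R$. The maximizers $\psi_k$ then satisfy
\begin{equation}\label{seq}
q_k(\psi_k)+\frac1{|Y|}\sum_{m\ne0}\frac{|(\xi_m\cdot\e)\hat\varphi(\xi_m)+ik\hat\psi_k(\xi_m)|^2}{\gamma_m}\le q_k(\varphi).
\end{equation}
They are bounded in $V$, so a subsequence converges weakly to some $\psi$. Their Fourier transforms converge locally uniformly.

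From now on $\xi_m$ and $\gamma_m$ are evaluated at $k_R$. For $m\in G$ the denominator in \eqref{seq} tends to zero, so
\begin{equation}\label{null}
(\xi_m\cdot\e)\hat\varphi(\xi_m)+ik_R\hat\psi(\xi_m)=0 .
\end{equation}
Taking $m=m_0$ gives $\hat\psi(k_R\e)=i$. By the choice of $\varphi$, we have $q_{k_R}(\psi)\ge q_{k_R}(\varphi)$, with equality only if $\psi=i\varphi$. Fatou's lemma applied to \eqref{seq} now forces both $\psi=i\varphi$ and \eqref{null} for every $m\ne0$. Therefore
\[
(\xi_m\cdot\e-k_R)\hat\varphi(\xi_m)=0\qquad\text{for all }m\ne0 .
\]
By Lemma \ref{lem:norm}, $(\e\cdot\nabla-ik_R)\varphi=0$ in $\R^2$. Since $\varphi$ has compact support, $\varphi=0$. This contradicts $\hat\varphi(k_R\e)=1$.
\end{proof}

\begin{thm}\label{thm:all}
Let the lattice $\Lambda$, the apertures $A$ and the direction $s$ be arbitrary.
\begin{enumerate}
\item[(i)] The screen has total transmission or a BIC at some $k\in(0,k_R)$.
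\item[(ii)] Suppose that the screen has no BIC for $k\in(0,k_R)$ and that $k_R^2\le\nu_1$. Then there is $h_0>0$ such that every plate of thickness $h<h_0$ has total transmission at some $k\in(0,k_R)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The bottom of the spectrum of $S_k$ is continuous in $k$. It is positive at $0$ and negative at the point $k_1$ of Lemma \ref{lem:key}. So it vanishes at some $k\in(0,k_1)$, where the Fredholm operator $S_k$ has a kernel. Hence $B_kf=0$ for some $f\ne0$. If $Jf\ne0$, Lemma \ref{lem:cond} gives total transmission. If $Jf=0$, then $f$ is the trace of a BIC.

(ii) Let $0\le k\le k_1$ and $h>0$. Put $n(f)=\|K\rho\|_{L^2}+\|\psi\|_{L^2}$, so that $|Jf|\le Cn(f)$. Since $\coth z\ge1/z$,
\[
H^-(\rho,0)-H^-(0,\psi)\ge h^{-1}n(f)^2 .
\]
Together with \eqref{garding}, this shows that $B^-$ is invertible for small $h$. Testing $B^-f=J^*u$ with $(\rho,-\psi)$ gives $n(f)\le Ch|u|$. Thus $X^-=O(h)$.

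Consider $\tilde B=B^++J^*X^-J$. For small $h$ it is negative definite on $V$. Its Schur complement $\tilde S_k$ is coercive up to a compact form, continuous in $k$, and positive definite at $k=0$, where $J=0$. Since $H^+(0,\psi)\le0$,
\[
\tilde S_{k_1}(\rho_*)\le S_{k_1}(\rho_*)+H^+(\rho_*,0)+O(h).
\]
By dominated convergence $H^+(\rho_*,0)\to0$ as $h\to0$, so the right side is negative for small $h$. As in (i), there are $k_h\in(0,k_1)$ and $f_h=(\rho_h,\psi_h)$ of norm one with $\tilde Bf_h=0$. By Lemma \ref{lem:cond}, it remains to show that $Jf_h\ne0$ for small $h$.

Suppose that $Jf_h=0$ along a sequence $h\to0$. We may assume that $k_h\to k$ and $f_h\rightharpoonup f$. By \eqref{garding}, $\|K\rho_h\|_{L^2}$ is bounded below, so $f\ne0$ by compactness of $K$. For each fixed $f'$, the Cauchy--Schwarz inequality and dominated convergence in \eqref{H} give $H^+(f_h,f')\to0$. Hence $B_kf=0$ and $Jf=0$. Since $B_0$ is invertible, $k>0$. So the screen has a BIC, contrary to the assumption.
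\end{proof}

\begin{rmk}
Fix $\kappa\notin\Lambda^*$, keep the order $0$ in \eqref{B}, and replace $k_R$ by $\operatorname{dist}(\kappa,\Lambda^*)$. The proofs of Lemma \ref{lem:key} and of (i) then apply unchanged. So every perforated screen carries a surface wave below the light line, for every such $\kappa$. Waves of this kind on structured conductors are known as spoof plasmons \cite{pendry}.
\end{rmk}

\subsection{Asymptotic expansion of resonances}
For one small hole per period we can exclude the second alternative in (i) and locate the resonance. In the setting of Section \ref{sec:scaling}, define real symmetric matrices indexed by $G$:
\[
N^\pm_{mm'}=\frac{k_R^2}{|Y|}\,\frac{\e_m\cdot\alpha^\pm\e_{m'}-\beta^\pm}{\sqrt{w_mw_{m'}}} .
\]
We set $N^-=0$ if $\ell=0$. Otherwise, by Lemma \ref{lem:pol}, both matrices have positive diagonal entries and hence a positive eigenvalue. The same is true of $N^+$ when $\ell=0$.

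\begin{thm}\label{thm:small}
Let $A=\eps D$ and $h=2\eps\ell$, with $D$, $\ell\ge0$ and $s$ fixed. Let $\tau>0$ be an eigenvalue of exactly one of $N^+$ and $N^-$. Then for all small $\eps$ there is total transmission at a wavenumber
\[
k=k_R-\eps^6\big(\tau^2+O(\eps)\big).
\]
Such a $\tau$ exists in each of the following cases:
\begin{enumerate}
\item[(a)] $s$ is arbitrary, and $\ell$ is zero or sufficiently small;
\item[(b)] $s=0$ and $\ell$ is arbitrary;
\item[(c)] $G$ has one element, and $\ell$ lies outside a discrete subset of $(0,\infty)$.
\end{enumerate}
In contrast, for all $\ell$ and $s$ there is $C$ such that $t=O(\eps^3)$ for $0<k\le k_R-C\eps^6$.
\end{thm}
\begin{proof}
Suppose that $\tau$ is an eigenvalue of $N^+$; the other case is symmetric. Let $k=k_R-\eps^6\tilde\tau^2$ with $\tilde\tau$ near $\tau$, and let $W=\operatorname{diag}(w_m)$. By \eqref{wm} and \eqref{M},
\begin{equation}\label{pencil}
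\eps^{-3}\Gamma-M_{11}^\pm=W^{1/2}(\tilde\tau-N^\pm)W^{1/2}+O(\eps).
\end{equation}
Hence $X^-=O(\eps^3)$ by \eqref{X}. Adding $J^*X^-J$ to $B^+$ changes $\BB^+$ by $O(\eps^6)$. We keep the notation $\BB^+,M_{01}^+,M_{11}^+$ for the modified quantities, which still satisfy \eqref{M} and \eqref{pencil}.

For a large constant $C$, the Hermitian matrix $\eps^{-3}\Gamma-M_{11}^+$ has different numbers of negative eigenvalues at $\tilde\tau=\tau-C\eps$ and at $\tilde\tau=\tau+C\eps$. At some intermediate point it therefore annihilates a unit vector $z$. By \eqref{exp}, the field $f=(\BB^+)^{-1}T^*z$ satisfies
\[
(B^++J^*X^-J)f=0,\qquad \JJ f=M_{01}^+z .
\]

We claim that $M_{01}^+z\ne0$ for small $\eps$. If not, let $z^0$ be a limit of such vectors, and put $p=\sum z^0_m\e_m$ and $n=\sum z^0_m$. Then \eqref{pencil} and \eqref{M} give
\[
\frac{k_R^2}{|Y|}\big(\bar p\cdot\alpha^+p-\beta^+|n|^2\big)=\tau\sum_mw_m|z^0_m|^2>0,\qquad \alpha^+p=\beta^+ns .
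\]
By Lemma \ref{lem:pol} and $|s|<1$, the second relation implies
\[
\bar p\cdot\alpha^+p=(\beta^+)^2|n|^2\,s\cdot(\alpha^+)^{-1}s\le\beta^+|n|^2 ,
\]
which contradicts the first. Lemma \ref{lem:cond} now gives total transmission.

To verify (a)--(c), we show that the largest eigenvalues $\tau^\pm$ of $N^\pm$ differ.

(a) By Lemma \ref{lem:pol}, $\tau^+$ is bounded below uniformly in $\ell$. Since $b_U^-(\rho)\ge\ell^{-1}\|K\rho\|_{L^2}^2$, we have $\alpha^-\le\ell|D|I$. So $\tau^-\le C\ell$.

(b) Here $G=-G$ and all $w_m$ are equal. The matrix $(\e_m\cdot\alpha^\pm\e_{m'})$ annihilates the constant vector, so $\tau^\pm$ is a fixed multiple of its largest eigenvalue. For $\ell>0$ we have $b_U^-(\rho)>b_U^+(\rho)$ whenever $\rho\ne0$. Hence $\alpha^+>\alpha^-$ and $\tau^+>\tau^-$.

(c) Here $\tau^+-\tau^-=N^+-N^-$ is real analytic in $\ell>0$, and by (a) it is not identically zero.

Finally, $\gamma_m\ge c_0\sqrt{k_R-k}$ on $(0,k_R)$. So $\eps^{-3}\Gamma-M_{11}^\pm\ge I$ if $k_R-k\ge C\eps^6$ with $C$ large. Then $X^\pm=O(\eps^3)$, and $t=O(\eps^3)$ by \eqref{rt} and \eqref{PX}.
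\end{proof}

For example, take circular holes of radius $\eps$ in a screen, on a square lattice of period $d$, at normal incidence. The classical static solution for the disc \cite{bethe} gives $\alpha^+=\frac83I$ in our normalization. Total transmission occurs at
\[
k=\frac{2\pi}d\Big(1-\frac{512\pi^2}9\,\frac{\eps^6}{d^6}+O(\eps^7)\Big).
\]

\begin{rmk}
The BIC alternative cannot simply be deleted from Theorem \ref{thm:all}(i). Suppose that small identical holes sit on a finer lattice than $\Lambda$, with a larger cut-off. Then $t=O(\eps^3)$ on $(0,k_R)$, and the wavenumber in (i) carries a BIC. We do not know whether total transmission can fail for a screen when $\Lambda$ is its full lattice of periods.
\end{rmk}

\section{Transmission anomaly for the plate}\label{sec:anomaly}
In this section $A=\eps D$, $h=2\eps\ell$, and there is a single grazing order $m$. This holds for almost every direction, though not at normal incidence. We write $\e=\e_m$ and $w=w_m$.

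\subsection{Asymptotics of the transmission matrix}
Define
\[
\tau^\pm=\frac{k_R^2}{|Y|w}\big(\e\cdot\alpha^\pm\e-\beta^\pm\big),\qquad
v_0^\pm=\frac{k_R^{3/2}}{|Y|}Z\big(\alpha^\pm\e-\beta^\pm s\big),\qquad
\eta^\pm=\frac{2\tau^\pm|v_0^\pm|^2}{w}\,\eps^9 .
\]
By Lemma \ref{lem:pol}, $\tau^\pm$ and $|v_0^\pm|$ are bounded away from zero. Let $\Pi_0^\pm$ be the orthogonal projection of $\mathbb C^2$ onto the span of $v_0^\pm$.

\begin{thm}\label{thm:line}
For small $\eps$ there is no BIC with $0<k<k_R$. There are wavenumbers $k^\pm=k_R-\eps^6\big((\tau^\pm)^2+O(\eps)\big)$ such that
\begin{equation}\label{line}
t(k)=\frac{i\eta^+}{k-k^++i\eta^+}\,\Pi_0^+-\frac{i\eta^-}{k-k^-+i\eta^-}\,\Pi_0^-+O(\eps),
\end{equation}
uniformly for $0<k<k_R$ and $\ell\ge\ell_0$. For $\ell=0$ the same holds without the second term.
\end{thm}
\begin{proof}
We treat one parity and drop the sign. Put
\[
\sigma=\eps^{-3}\gamma_m,\qquad \Theta=\sigma-M_{11},\qquad v=M_{01},\qquad Q=(I-i\eps^3M_{00})^{-1}=I+O(\eps^3).
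\]
By \eqref{exp}, $\eps^{-1}(B-iJ^*J)$ is a rank-one perturbation of the invertible operator $\BB-i\eps^3\JJ^*\JJ$. It is invertible exactly when $\Theta-i\eps^3v^*Qv\ne0$. In that case \eqref{PX} and \eqref{X} give
\begin{equation}\label{SM}
P=Q+\frac{i\eps^3\,Qvv^*Q}{\Theta-i\eps^3v^*Qv},
\end{equation}
and the formula holds by continuity also where $\Theta=0$.

Choose a constant $C_0\ge2+\sup|M_{11}|$, and call $\{0<\sigma\le C_0\}$ the window. Outside the window $\Theta\ge2$, so the problem is uniquely solvable and $P=I+O(\eps^3)$.

In the window $k_R-k=O(\eps^6)$, so $M_{11}=w\tau+O(\eps)$ and $v=v_0+O(\eps)$. The denominator in \eqref{SM} thus has nonzero imaginary part, which excludes BICs. By Lemma \ref{lem:exp}, $M_{11}$ is a Lipschitz function of $\sigma$ with constant $O(\eps^3)$. Hence $\Theta$ has exactly one zero $\sigma_*=w\tau+O(\eps)$, and
\begin{equation}\label{theta}
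\Theta=(\sigma-\sigma_*)\big(1+O(\eps^3)\big).
\end{equation}
Let $\Pi$ be the orthogonal projection onto the span of $v$, and put $\zeta=\Theta/(\eps^3|v|^2)$. In the window, \eqref{SM} becomes
\begin{equation}\label{P}
P=I+\frac{i\,\Pi}{\zeta-i}+O(\eps^3).
\end{equation}

Let $k_*$ be the wavenumber at which $\sigma=\sigma_*$. By \eqref{wm}, $k_*-k=\eps^6w^{-2}(\sigma^2-\sigma_*^2)(1+O(\eps^6))$ in the window. Therefore
\[
\frac{k_*-k}\eta=\zeta\,\frac{\sigma+\sigma_*}{2\sigma_*}\,\big(1+O(\eps)\big).
\]
Replacing $\zeta$ by $(k_*-k)/\eta$ in \eqref{P} causes an error $O\big((\eps+|\sigma-\sigma_*|)/(1+|\zeta|)\big)$, which is $O(\eps)$. So
\[
P=I-\frac{i\eta}{k-k_*+i\eta}\,\Pi_0+O(\eps).
\]
This also holds outside the window, where $\eta/|k-k_*|=O(\eps^3)$. Now use $t=P^--P^+$, with $k^\pm$ the values of $k_*$ for the two parities.
\end{proof}

\subsection{The critical thickness}
As $\ell$ grows, the two resonances in \eqref{line} approach each other and their contributions begin to cancel. The outcome depends on the ratio of their distance to their width. That distance is far smaller than the error in the expansions of $k^\pm$, so it must be computed directly.

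Let $\rho^\infty\in U$ solve $b_U^\infty(\rho^\infty,\rho)=\e\cdot\int\overline{K\rho}$ for all $\rho\in U$. Its coupling to the lowest waveguide modes is
\[
\mathcal C=\sum_{j:\ \nu_j=\nu_1}|\rho_j^\infty|^2 .
\]
Define
\[
\delta_0=\frac{2|Y|\,\mathcal C}{k_R\sqrt{\nu_1}\,|Z(\alpha^\infty\e-\beta^\infty s)|^2},\qquad
\delta=\delta_0\,\eps^{-3}e^{-h\sqrt{\nu_1}/\eps}.
\]

\begin{thm}\label{thm:crit}
Assume $\mathcal C>0$. Let $\eps\to0$ and $\ell\to\infty$ in such a way that $\delta\to\delta_*\in[0,\infty]$.
\begin{enumerate}
\item[(i)] If $\delta_*>1$, then eventually there is total transmission at two or more wavenumbers in $(0,k_R)$.
\item[(ii)] If $\delta_*\le1$, then $\displaystyle\sup_{0<k<k_R}\|t(k)\|\to\frac{2\delta_*}{1+\delta_*^2}$.
\end{enumerate}
The condition $\mathcal C>0$ holds for every $\e$ if $D$ is a disc.
\end{thm}
\begin{proof}
We use the notation of the previous proof, with the signs restored. Let $\sigma^\pm$ be the zeros of $\Theta^\pm$, and let $v_0^\infty$ be the common limit of $v_0^\pm$.

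\emph{The splitting.} The operators $\BB^\pm$ differ only in the hole terms. Since $\coth z-\tanh z=2/\sinh2z$ and $\lambda_1>\nu_1$,
\[
(\BB^--\BB^+)(f)=\frac{4e^{-2\ell\mu}}{\sqrt{\nu_1}}\Big(\sum_{\nu_j=\nu_1}|\rho_j|^2+o(1)\|f\|^2\Big),\qquad \mu=\sqrt{\nu_1-\eps^2k^2}.
\]
In the window, the $U$-component of $(\BB^\pm)^{-1}T^*$ converges to $k_R|Y|^{-1/2}\rho^\infty$. Also
\[
M_{11}^+-M_{11}^-=T(\BB^+)^{-1}(\BB^--\BB^+)(\BB^-)^{-1}T^* .
\]
Evaluate this identity at $\sigma=\sigma^+$. There $M_{11}^+-M_{11}^-=\Theta^-$, so \eqref{theta} gives
\[
\sigma^+-\sigma^-=\frac{4k_R^2\,\mathcal C}{|Y|\sqrt{\nu_1}}\,e^{-2\ell\mu}\big(1+o(1)\big).
\]
Put $\tilde\delta=(\sigma^+-\sigma^-)/(2\eps^3|v_0^\infty|^2)$. If $\ell\le1/\eps$, then $\tilde\delta=\delta(1+o(1))$. If $\ell>1/\eps$, both $\tilde\delta$ and $\delta$ are $o(1)$. In all cases $\tilde\delta\to\delta_*$ and $\eps^3\tilde\delta\to0$.

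\emph{Proof of (ii).} Put $\tilde\zeta^\pm=(\sigma-\sigma^\pm)/(\eps^3|v_0^\infty|^2)$, so that $\tilde\zeta^--\tilde\zeta^+=2\tilde\delta$. In the window, $\zeta^\pm=\tilde\zeta^\pm(1+o(1))$ and the projections $\Pi^\pm$ have a common limit. By \eqref{P},
\[
\|t\|=\Big|\frac1{\tilde\zeta^--i}-\frac1{\tilde\zeta^+-i}\Big|+o(1)=\frac{2\tilde\delta}{\big((1+\tilde\zeta^+\tilde\zeta^-)^2+4\tilde\delta^2\big)^{1/2}}+o(1).
\]
The product $\tilde\zeta^+\tilde\zeta^-$ has the minimum $-\tilde\delta^2$, attained midway between $\sigma^+$ and $\sigma^-$. So the main term has the maximum $2\tilde\delta/(1+\tilde\delta^2)$ if $\tilde\delta\le1$, and $1$ otherwise. Outside the window $t=O(\eps^3)$. This proves (ii).

\emph{Proof of (i).} By \eqref{X}, $X^\pm=\Pi^\pm/\zeta^\pm+\eps^3M_{00}^\pm$ in the window. The function
\[
\mathcal F=\zeta^+\zeta^-\det(I+X^-X^+)=\zeta^+\zeta^-\big(1+\tr(X^-X^+)+\det X^-\det X^+\big)
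\]
is real, because $X^\pm$ are Hermitian. Since $\Pi^\pm$ have rank one, $\mathcal F$ extends continuously to $\sigma=\sigma^\pm$, and
\[
\mathcal F=\zeta^+\zeta^-+\tr(\Pi^-\Pi^+)+O(\eps^3)(1+|\zeta^+|)(1+|\zeta^-|).
\]
At $\sigma=\sigma^\pm$ this equals $1+o(1)$, since $\eps^3\tilde\delta\to0$. At the midpoint it equals $1-\tilde\delta^2+o(1+\tilde\delta^2)$, which is eventually negative. So $\mathcal F$ has two zeros strictly between $\sigma^-$ and $\sigma^+$. At these zeros $X^\pm$ are finite, and by \eqref{rt} and \eqref{PX} the matrix
\[
r=-P^-(I+X^-X^+)P^+
\]
is singular. This is total transmission.

\emph{The disc.} Let $D$ be centred at $0$. The definition of $K$ gives $\e\cdot\int K\rho=\langle\rho,\e\wedge y\rangle$. Hence $\rho^\infty$ is odd under the reflection that reverses $\e\wedge y$. Let $\omega_j$ be the Neumann eigenfunctions, and set
\[
\Phi=
\begin{cases}
\e\wedge y-\dfrac1{2\pi}\displaystyle\int\frac{\rho^\infty(y')}{|x-(y',0)|}\,dy', & x_3>0,\\[3mm]
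\displaystyle\sum_j\nu_j^{-1/2}\rho_j^\infty\,\omega_j(y)\,e^{\sqrt{\nu_j}x_3}, & y\in D,\ x_3<0 .
\end{cases}
\]
Both pieces have $\partial_3\Phi=\rho^\infty$ on $D$. By the equation for $\rho^\infty$ their traces differ by a constant, which is zero by oddness. So $\Phi$ is harmonic in the union of the half-space and the tube, and it satisfies the Neumann condition.

Consider the side $\e\wedge y>0$. The function $\Phi$ vanishes on the plane of symmetry and decays in the tube. It is positive far out in the half-space, because the integral is $O(|\e\wedge y|\,|x|^{-3})$ there. Testing the equation with the negative part of $\Phi$ gives $\Phi\ge0$ on this side, and the strong maximum principle gives $\Phi>0$. The eigenfunction $J_1(\sqrt{\nu_1}|y|)\,(\e\wedge y)/|y|$, with $J_1$ the Bessel function, has the same sign as $\Phi$. So the corresponding coefficient of $\rho^\infty$ is nonzero, and $\mathcal C>0$.
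\end{proof}

The equation $\delta=1$ gives the critical thickness stated in the introduction. For circular holes of radius $\eps$ we have $\sqrt{\nu_1}\approx1.841$, so this thickness is about $1.63\,\eps\ln(1/\eps)$ to leading order.

\appendix
\section{Asymptotic expansion of the lattice sum}
We prove \eqref{L} and the bound $\partial_kL_\eps=O(\eps)$, uniformly for $0\le k\le k_R$. Let $g$ be supported in $\bar D$, with $\|g\|_{H^{-1/2}}\le1$. Then $\hat g$ and $\nabla\hat g$ are uniformly bounded on bounded sets. Choose $\chi\in C_c^\infty(\R^2)$ with $\chi=1$ on $\{|\xi|\le2k_R\}$, and put
\[
a(\xi)=(1-\chi(\xi))\,(|\xi|^2-k^2)^{-1/2}.
\]
For $m\in G\cup\{0\}$ we have $|\xi_m|\le2k_R$, so $a(\xi_m)=0$. The other $\gamma_m$ are bounded away from zero. Therefore $L_\eps(g)$ differs from
\[
\frac\eps{|Y|}\sum_{m\in\Lambda^*}a(\xi_m)|\hat g(\eps\xi_m)|^2
\]
by finitely many terms, which are $O(\eps)$ together with their $k$-derivatives.

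By Poisson summation, the last sum is the quadratic form on $g$ with kernel
\[
\eps\sum_{l\in\Lambda}e^{-i\kappa\cdot l}\,\check a\big(l+\eps(y-y')\big),
\]
where $\check a$ is the inverse Fourier transform of $a$. Since $a$ and $\partial_ka$ are symbols, $\check a$ and $\partial_k\check a$ are smooth away from the origin and decay rapidly with all their derivatives. The terms $l\ne0$ thus form a smooth kernel that is $O(\eps)$, together with its $k$-derivative.

The term $l=0$ equals $(4\pi^2)^{-1}\int\eps^{-1}a(\xi/\eps)|\hat g(\xi)|^2\,d\xi$, and
\[
\Big|\eps^{-1}a(\xi/\eps)-\frac1{|\xi|}\Big|+\big|\eps^{-1}\partial_ka(\xi/\eps)\big|\le C\min\Big(\frac1{|\xi|},\frac{\eps^2}{|\xi|^3}\Big).
\]
Against $|\hat g|^2$, the right side integrates to $O(\eps)$ over $|\xi|\le1$ and to $O(\eps^2)$ over $|\xi|>1$. This proves both claims.

\end{document}
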